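# A barrier proof of Lipschitz stability for a time-dependent parabolic coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choulli and Kian proved that the coefficient $\sigma(t)$ in $u_t-\Delta u+\sigma(t)f(x)u=0$, and more generally in $u_t-\Delta u=F(x,t,\sigma(t),u)$, depends Lipschitz continuously on the time derivative of the Neumann data. We give a short proof using the weak maximum principle and one quadratic polynomial. The proof also gives a stronger result: the flux at a single boundary point suffices.

## 1. Introduction

### Setting

Let $0<\alpha<1$ and let $\Omega\subset\mathbb R^n$ be a bounded $C^{2+\alpha}$ domain with boundary $\Gamma$ and outward unit normal $\nu$. Put $Q=\Omega\times(0,T)$ and $\Sigma=\Gamma\times(0,T)$. Given $u_0\in C^{2+\alpha}(\overline\Omega)$ and $g\in C^{2+\alpha,1+\alpha/2}(\overline\Sigma)$, consider

$$
u_t-\Delta u=F(x,t,\sigma(t),u)\ \text{ in }Q,\qquad u(\cdot,0)=u_0,\qquad u=g\ \text{ on }\Sigma. \tag{1}
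$$

Let $\sigma_1,\sigma_2\in C^1[0,T]$ satisfy $|\sigma_i|,|\sigma_i'|\le M$, and let $u_1,u_2\in C^{2+\alpha,1+\alpha/2}(\overline Q)$ be corresponding solutions. We write $F=F(x,t,s,z)$ and make three assumptions.

* **(A1)** $F$, $F_s$ and $F_z$ are $C^1$, and $F_s$ has continuous second derivatives with respect to $(x,z)$.
* **(A2)** There are $x_0\in\Gamma$ and $\kappa>0$ such that $|F_s(x_0,t,s,g(x_0,t))|\ge\kappa$ for $t\in[0,T]$ and $|s|\le M$.
* **(A3)** There are $c,d\ge0$ such that $zF(x,t,\sigma_i(t),z)\le cz^2+d$ for $(x,t)\in\overline Q$, $z\in\mathbb R$ and $i=1,2$.

By *the data* we mean $\Omega,T,\alpha,u_0,g,F,M,\kappa,c,d$.

The linear equation $u_t-\Delta u+\sigma(t)f(x)u=0$ is the case $F=-sf(x)z$. It satisfies (A1)–(A3) whenever $f\in C^2(\overline\Omega)$ and $\inf_t|f(x_0)g(x_0,t)|>0$, with $c=M\|f\|_\infty$ and $d=0$.

### Previous results

For $C^3$ domains and $n\ge2$, Choulli and Kian [2] proved

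$$
\|\sigma_1-\sigma_2\|_{L^\infty(0,T)}\le C\,\|\partial_t\partial_\nu(u_1-u_2)\|_{L^\infty(\Sigma)}, \tag{2}
$$

with $C$ depending only on the data. Their Theorem 1 is the linear case and their Theorem 2 is the semilinear case. The hypotheses of both theorems imply ours. Their compatibility conditions serve to guarantee that the solutions $u_i$ exist.

Their proof represents $u_1-u_2$ through the Neumann fundamental solution and differentiates a volume potential and a single-layer potential in time. This gives a Volterra inequality, to which Gronwall's lemma applies. Most of the work lies in the single-layer estimate, which goes through Itô's parametrix construction in boundary coordinates.

I know of no other proof of (2) in this generality. The closest later results concern different measurements or geometries:

* Fujishiro and Kian [3], and Cen, Shin and Zhou [1], prove Lipschitz stability for time-fractional equations from the values $u(x_0,t)$. Under a Dirichlet condition, $x_0$ must then be an interior point.
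* Kian and Yamamoto [6] recover a coefficient $q(t,x')$ in a cylinder from the flux through an entire face.

These proofs rely on smoothing estimates for solution operators.

### What is new

For a function $N$ on $[0,T]$, write

$$\operatorname{Lip}N=\sup_{t\ne t'}\frac{|N(t)-N(t')|}{|t-t'|}.$$

**Theorem.** *Under (A1)–(A3) there is a constant $C$, depending only on the data, such that*

$$
\|\sigma_1-\sigma_2\|_{L^\infty(0,T)}\le C\,\operatorname{Lip}\big[\partial_\nu(u_1-u_2)(x_0,\cdot)\big]. \tag{3}
$$

*In particular, (2) holds.*

Thus both theorems of [2] hold with the measurement on $\Gamma$ reduced to the single point $x_0$. To my knowledge this strengthening is new for general domains in dimension $n\ge2$.

The main contribution is the proof, which consists of two applications of the weak maximum principle. It needs no fundamental solution, layer potential, boundary chart or integral equation.

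As in [2], the uniformity of $C$ comes from the standard bound for the forward problem,

$$
\|u_i\|_{C^{2,1}(\overline Q)}\le R,\qquad R\text{ depending only on the data}. \tag{4}
$$

Here $C^{2,1}(\overline Q)$ is the space of functions $u$ for which $u,\nabla u,\nabla^2u,u_t$ are continuous on $\overline Q$. The Appendix recalls how (4) follows from Schauder's estimate.

### The idea and its sources

The differences $w=u_1-u_2$ and $\sigma=\sigma_1-\sigma_2$ satisfy a linear equation $w_t-\Delta w-qw=\sigma(t)G(x,t)$. The function $\sigma G-w_t$ then satisfies an equation in which $\sigma'$ does not appear. We bound this function above by a barrier that touches it at $(x_0,t_0)$, where $t_0$ maximizes $e^{-\lambda t}|\sigma(t)|$. Comparing normal derivatives at the point of contact gives (3).

Building a barrier on an interior tangent ball is the idea of Hopf's boundary point lemma [5]. Roques and Cristofol [9] used that lemma to prove uniqueness of a space-dependent coefficient in one dimension. Exponential weights are a standard substitute for Gronwall's lemma, used for example in [1].

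The choice of $t_0$ is suggested by the half-line with $G=1$ and $q=0$. There $-\partial_t\partial_\nu w$ is the derivative of $\sigma$ of order $1/2$, and fractional derivatives have a sign at a maximum point (see Luchko [8]). None of these results is used below.

## 2. The linear estimate

Let $q\in C(\overline Q)$, and write $L=\partial_t-\Delta-q$ and $Q_\tau=\Omega\times(0,\tau)$. We use the classical weak maximum principle in the following form.

**Comparison principle.** *If $z\in C^{2,1}(\overline{Q_\tau})$, $Lz\ge0$, and $z\ge0$ on $\overline\Omega\times\{0\}$ and on $\Gamma\times[0,\tau]$, then $z\ge0$.*

Indeed, take $\mu>\max q$. A negative minimum of $e^{-\mu t}z$ would occur at a point with $x\in\Omega$ and $t>0$. At that point $z_t\le\mu z$ and $\Delta z\ge0$, so $Lz\le(\mu-q)z<0$, a contradiction.

Since $\Omega$ is $C^2$, there is $r_0>0$ such that the open ball with centre $x_0-r\nu(x_0)$ and radius $r$ lies in $\Omega$ for all $0<r\le r_0$.

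**Proposition.** *Let $w,G\in C^{2,1}(\overline Q)$, $q,q_t\in C(\overline Q)$ and $\sigma\in C^1[0,T]$ satisfy*

$$
Lw=\sigma(t)G(x,t)\ \text{ in }Q,\qquad w(\cdot,0)=0,\qquad w=0\ \text{ on }\Sigma .
$$

*Suppose that, for constants $K,\kappa>0$ and all $(x,t)\in\overline Q$,*

$$
|q|,\,|q_t|,\,|G|,\,|G_t|,\,|\Delta G|\le K,\qquad |G(x,t)-G(x_0,t)|\le K|x-x_0|,\qquad |G(x_0,t)|\ge\kappa .
$$

*Set*

$$
r=\min\Big(r_0,\frac{\kappa}{4K}\Big),\qquad \lambda=2K+\frac4\kappa\Big(K^2+4K+\frac{2nK}{r}\Big),\qquad \delta=\operatorname{Lip}\big[\partial_\nu w(x_0,\cdot)\big].
$$

*Then $|\sigma(t)|\le e^{\lambda t}\delta/(2K)$ for all $t\in[0,T]$.*

**Proof.** Replacing $(\sigma,G)$ by $(-\sigma,-G)$ if necessary, we may assume that $G(x_0,t)\ge\kappa$ for all $t$.

*Step 1: the barrier.* Let $y=x_0-r\nu(x_0)$ and put

$$
\rho(x)=\frac Kr\big(|x-y|^2-r^2\big),\qquad \psi=G+\rho .
$$

Then $\rho(x_0)=0$ and $\partial_\nu\rho(x_0)=2K$. Also $\rho\ge0$ on $\Gamma$, and $\rho\ge-Kr\ge-\kappa/4$ everywhere. The inequality $a^2-r^2\ge2r(a-r)$ gives

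$$
\rho\ge 2K(|x-y|-r)\ge 2K|x-x_0|-4Kr\ge 2K|x-x_0|-\kappa .
$$

Since $G\ge\kappa-K|x-x_0|$, we have $\psi+G=2G+\rho\ge\kappa$. Together with $\psi-G=\rho$, this yields

$$
\psi\ge\kappa/4\ \text{ on }\overline Q,\qquad \psi\ge|G|\ \text{ on }\overline\Sigma. \tag{5}
$$

By (5) and the choice of $\lambda$,

$$
e^{-\lambda t}L(e^{\lambda t}\psi)=(\lambda-q)\psi+G_t-\Delta G-\frac{2nK}{r}\ \ge\ K^2+2K+\frac{K\kappa}4 . \tag{6}
$$

*Step 2: comparison.* Fix $0<\tau<T$ and let

$$
m=\max_{0\le t\le\tau}e^{-\lambda t}|\sigma(t)|,
$$

attained at $t_0$. Since $\tau$ is arbitrary and $\sigma$ is continuous, it suffices to prove $2Km\le\delta$. We may assume $m>0$. Replacing $(w,\sigma)$ by $(-w,-\sigma)$ if necessary, we may also assume $\sigma(t_0)=me^{\lambda t_0}$.

On $\overline{Q_\tau}$ we have $L(me^{\lambda t})=(\lambda-q)me^{\lambda t}\ge Kme^{\lambda t}\ge|Lw|$. The comparison principle, applied to $me^{\lambda t}\pm w$, gives

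$$
|w|\le me^{\lambda t}\quad\text{on }\overline{Q_\tau}. \tag{7}
$$

To avoid differentiating $w_t$, we use the quotient $D_h\varphi(t)=(\varphi(t+h)-\varphi(t))/h$, where $0<h<T-\tau$. Put

$$
v_h=\sigma G-D_hw\in C^{2,1}(\overline{Q_\tau}).
$$

We claim that, for all sufficiently small $h$,

$$
v_h\le me^{\lambda t}\psi\quad\text{on }\overline{Q_\tau}. \tag{8}
$$

We check the three hypotheses of the comparison principle.

* **On $\Gamma\times[0,\tau]$.** Here $D_hw=0$, so $v_h=\sigma G\le me^{\lambda t}|G|\le me^{\lambda t}\psi$ by (5).

* **At $t=0$.** As $h\to0$, $v_h$ tends uniformly to $\sigma G-w_t=-\Delta w-qw$, which vanishes at $t=0$. Hence $v_h(\cdot,0)\le m\kappa/4\le m\psi(\cdot,0)$ for small $h$.

* **In $Q_\tau$.** Applying $D_h$ to the equation gives $L(D_hw)=D_h(\sigma G)+(D_hq)\,w(\cdot,t+h)$. Therefore
$$
Lv_h=\big[(\sigma G)_t-D_h(\sigma G)\big]-\sigma(\Delta G+qG)-(D_hq)\,w(\cdot,t+h).
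$$
As $h\to0$, this tends uniformly to $-\sigma(\Delta G+qG)-q_tw$. By (7), the limit is at most $(K^2+2K)me^{\lambda t}$. By (6), $L(me^{\lambda t}\psi)$ exceeds this bound by at least $mK\kappa/4$. Hence $Lv_h\le L(me^{\lambda t}\psi)$ for small $h$.

This proves (8). Fix one such $h$.

*Step 3: the point of contact.* At $t=t_0$ we have $me^{\lambda t_0}=\sigma(t_0)$. The terms containing $G$ in (8) therefore cancel, leaving

$$
D_hw(x,t_0)+\sigma(t_0)\rho(x)\ge0\qquad\text{for all }x\in\overline\Omega .
$$

The left side vanishes at $x_0$, so its outward normal derivative there is at most $0$. Hence

$$
2Km\le 2K\sigma(t_0)\le-\frac{\partial_\nu w(x_0,t_0+h)-\partial_\nu w(x_0,t_0)}{h}\le\delta .\qquad\blacksquare
$$

## 3. Proof of the Theorem

Put $w=u_1-u_2$ and $\sigma=\sigma_1-\sigma_2$. Then $w$ vanishes at $t=0$ and on $\Sigma$. Subtracting the two equations, as in [2], gives $w_t-\Delta w-qw=\sigma G$, where

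$$
q=\int_0^1F_z(x,t,\sigma_1,u_2+\theta w)\,d\theta,\qquad
G=\int_0^1F_s(x,t,\sigma_2+\theta\sigma,u_2)\,d\theta .
$$

In the linear case these are simply $q=-\sigma_1f$ and $G=-fu_2$.

By (A1), (4) and the chain rule, $q,q_t\in C(\overline Q)$ and $G\in C^{2,1}(\overline Q)$, with norms bounded in terms of the data. Since $\Omega$ is a bounded $C^1$ domain, we also have $|G(x,t)-G(x_0,t)|\le C_\Omega\|\nabla G\|_\infty|x-x_0|$. So the constant $K$ of the Proposition can be chosen to depend only on the data.

By (A2) and continuity, $F_s(x_0,t,s,g(x_0,t))$ has constant sign on $[0,T]\times[-M,M]$. Since $u_2(x_0,t)=g(x_0,t)$ and $|\sigma_2+\theta\sigma|\le M$, it follows that $|G(x_0,t)|\ge\kappa$. The Proposition now gives (3), with $C=e^{\lambda T}/(2K)$.

To deduce (2), suppose that $B=\|\partial_t\partial_\nu w\|_{L^\infty(\Sigma)}$ is finite. Then $\operatorname{Lip}[\partial_\nu w(x,\cdot)]\le B$ for almost every $x\in\Gamma$. Because $\partial_\nu w$ is continuous on $\overline\Sigma$, the same bound holds at every $x\in\Gamma$, and in particular at $x_0$. $\blacksquare$

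**Remark.** The right sides of (2) and (3) are always finite, although the proof does not need this. Put $H=w_t-\Delta w=qw+\sigma G$ and $A=\max|H_t|$. At $(x_0,0)$ we have $w=w_t=\Delta w=0$, so $\sigma(0)=0$ and $H(\cdot,0)=0$. Thus $|H|\le At$ and $|D_hH|\le A$.

Let $\phi\in C^2(\overline\Omega)$ be the solution of $-\Delta\phi=1$, $\phi|_\Gamma=0$ [4, Theorem 6.14], which is nonnegative. Comparison for $\partial_t-\Delta$ gives first $|w|\le At\phi$, and then $|D_hw|\le A\phi$. Hence $|D_h\partial_\nu w|\le A|\partial_\nu\phi|$ on $\Gamma$.

## Appendix: the forward bound (4)

Let $u=u_i$. By (A3), $(\partial_t-\Delta-2c)u^2\le2d$. The comparison principle gives

$$
u^2\le e^{(2c+1)t}\max\big(2d,\|u_0\|_\infty^2,\|g\|_\infty^2\big).
$$

Write $|\cdot|_\beta$ for the norm of $C^{\beta,\beta/2}(\overline Q)$. Schauder's estimate for the heat equation [7, Chapter IV, Theorem 5.2] states that

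$$
|u|_{2+\alpha}\le C\big(|u_t-\Delta u|_\alpha+\|u_0\|_{C^{2+\alpha}(\overline\Omega)}+\|g\|_{C^{2+\alpha,1+\alpha/2}(\overline\Sigma)}\big),
$$

with $C$ depending only on $\Omega,T,\alpha$.

Since $F$ is $C^1$ and $u,\sigma_i,\sigma_i'$ are bounded in terms of the data, equation (1) gives $|u_t-\Delta u|_\alpha\le C'(1+|u|_\alpha)$, with $C'$ depending only on the data. The interpolation inequality $|u|_\alpha\le\varepsilon|u|_{2+\alpha}+C_\varepsilon\|u\|_\infty$, with $\varepsilon$ small, then bounds $|u|_{2+\alpha}$ in terms of the data. This implies (4).
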